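\documentclass[10pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Density of states of periodic operators]{Inverse problems for the density of states of periodic discrete Schr{\"o}dinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider discrete Schr{\"o}dinger operators with periodic potentials on ${\bf Z}^d$, $d\geq 2$. Expanding the resolvent over lattice paths at large complex energies, we prove that a generic potential is determined by its density of states up to an isometry of ${\bf Z}^d$. This holds for all rectangular periods $q_1,\dots,q_d\geq 2$, and for all period lattices whose nonzero vectors have $l^1$-length at least $5$. For cubic periods $q\geq5$, we also show that the spectrum alone determines a generic strong potential.
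\end{abstract}


\section{Introduction}

The subject of this paper is an inverse spectral problem for the operator $H=\Delta+V$ on ${\bf Z}^d$, $d\geq2$, where $V$ is periodic with respect to a lattice $\Gamma$ of index $N$. We ask whether the density of states of $H$, which is a single measure on the real line, determines $V$. Translations, reflections and permutations of the coordinates do not change this measure. We prove that generically there is no other ambiguity. If $V$ lies outside an algebraic hypersurface, then every periodic potential with at most $N$ sites per cell and the same density of states is the image of $V$ under such an isometry (Theorem \ref{Main}). Here $\Gamma$ is any rectangular lattice with periods at least $2$, or any lattice without nonzero vectors of $l^1$-length less than $5$. The same method shows that, for cubic periods at least $5$, a generic strong potential is determined by the spectrum as a set (Theorem \ref{Edges}).

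The closest earlier result is the main theorem of the monograph of Gieseker, Kn{\"o}rrer and Trubowitz \cite{GKT93} (see also \cite{Pe90}). For $d=2$ and periods equal to two distinct odd primes, they showed that the density of states determines the Bloch variety of a generic potential, and thereby the potential up to the obvious symmetries. They regard the density as a period on the family of Fermi curves, and use its monodromy and the Torelli theorem. To our knowledge, the problem has remained open for $d\geq3$, and for $d=2$ with other periods. Their argument starts from a germ of the density, whereas we use the whole measure. In this respect their theorem is not contained in ours.

More is known for data that retain the dependence on the quasi-momentum. Floquet isospectrality was studied by Eskin, Ralston and Trubowitz \cite{ERT84} in the continuous model, and by Kappeler \cite{Ka88}, \cite{Ka89} on the lattice, where he obtained generic rigidity results. Liu \cite{Li24} proved rigidity theorems for a single Fermi variety when $d\geq3$. See \cite{Ku16}, \cite{Li22} for surveys and \cite{BFL26}, \cite{CFK26} for recent work. The density of states is an average over the quasi-momentum, so these results do not apply to it.

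Our method comes from scattering theory. Isozaki and Korotyaev \cite{IK12} recovered a finitely supported potential from the S-matrix by continuing it to large complex energies. There the Born series converges, and the order of decay of a matrix element of the resolvent is governed by the $l^1$-distance between the two sites. They also expanded the perturbation determinant at infinity to get polynomial trace formulas. We apply both devices to the density of states, letting the potential grow together with the energy. The rule on $l^1$-distances then singles out the shortest cycles of ${\bf Z}^d/\Gamma$. Trace formulas on periodic graphs are given in \cite{KS22}, and strong coupling expansions over loops were used in \cite{FK25} to exclude flat bands. As in the additive inverse eigenvalue problem \cite{Fr77}, \cite{Ka88}, the first $N$ trace formulas leave $N!$ candidates for the potential, each close to a permutation of it. The new step is a comparison of poles, which shows that a candidate with the correct density of states is exactly a permutation.

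In \S 2 we derive the trace formulas. The expansion at large complex energies is given in \S 3, and its leading term is examined in \S 4. We solve the inverse problem in \S 5 and treat the band edges in \S 6.

We write $e_1,\dots,e_d$ for the unit vectors of ${\bf Z}^d$, and $|n|=|n_1|+\cdots+|n_d|$. A {\it step} is one of the vectors $\pm e_j$, and a {\it walk} is a finite sequence of points whose successive differences are steps. A {\it lattice} is a subgroup of ${\bf Z}^d$ of finite index. An {\it isometry} is a map $n\mapsto On+b$, where $O$ is a signed permutation matrix and $b\in{\bf Z}^d$. The average over $k\in{\bf T}^d={\bf R}^d/(2\pi{\bf Z})^d$ is denoted by $\langle\,\cdot\,\rangle$, and the spectrum of an operator $T$ by $\sigma(T)$.


\section{Periodic Schr{\"o}dinger operators on the lattice}

\subsection{Density of states}
Let $\Gamma$ be a lattice of index $N$, and put
$$
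X={\bf Z}^d/\Gamma,\qquad q=\min\{|\gamma|\,;\,0\neq\gamma\in\Gamma\}.
$$
A $\Gamma$-periodic potential is a vector $V=(V_x)\in{\bf C}^X$. We often use the same letter for a point of ${\bf Z}^d$ and its class in $X$. The Schr{\"o}dinger operator on $l^2({\bf Z}^d)$ is
$$
H=\Delta+V,\qquad (\Delta f)(n)=\sum_{|m-n|=1}f(m).
$$
On functions $e^{ik\cdot n}f(n)$ with $f\in{\bf C}^X$, it acts as the matrix $A(k)+V$, where
$$
(A(k)f)(x)=\sum_{s\ {\rm step}}e^{ik\cdot s}f(x+s).
$$
For real $V$, the density of states is the probability measure $\rho_V$ given by
$$
\int f\,d\rho_V=\frac1N\big\langle{\rm Tr}\,f(A(k)+V)\big\rangle .
$$
It has compact support, so knowing it is the same as knowing its moments
\begin{equation}
M_\ell(V)=\frac1N\big\langle{\rm Tr}\,(A(k)+V)^\ell\big\rangle=\frac1N\sum_{n\in X}H^\ell(n,n).
\label{Moments}
\end{equation}
The second equality holds because the average over $k$ retains exactly the walks that close up in ${\bf Z}^d$. We use (\ref{Moments}) to define $M_\ell(V)$ for complex $V$ as well. It does not depend on the choice of the period lattice, and $M_\ell(V\circ g)=M_\ell(V)$ for every isometry $g$.

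We assume that $d\geq2$ and that one of the following conditions holds.

\bigskip
\noindent
{\bf (A-1)} $\ \Gamma=q_1{\bf Z}\oplus\cdots\oplus q_d{\bf Z}$ {\it with} $q_1,\dots,q_d\geq2$.

\medskip
\noindent
{\bf (A-2)} $\ q\geq5$.

\bigskip
\noindent
These conditions are not used in Lemma \ref{Trace} or in \S 3. Until Theorem \ref{Main}, $\Gamma'$ is an arbitrary second lattice of the same index $N$, and objects attached to it carry a prime.

\subsection{Trace formulas}
For $x,y\in X$, let $a_{xy}$ be the number of steps $s$ with $x+s=y$ in $X$. We call $x$ and $y$ {\it adjacent} if $a_{xy}>0$. A {\it square} is a set of four distinct classes of the form $\{x,x+e_i,x+e_j,x+e_i+e_j\}$, $i\neq j$.

\begin{lemma}\label{Trace}
(1) $NM_\ell(V)-\sum_xV_x^\ell$ is a sum of monomials of degrees $\ell-2,\ell-4,\dots$.\\
\noindent
(2) For $x\neq y$, the coefficient of $V_xV_y$ in $NM_4$ is $4a_{xy}$.\\
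\noindent
(3) A product of four distinct variables occurs in $M_8$ if and only if their indices form a square.
\end{lemma}

Proof. The number $H^\ell(n,n)$ is a sum over closed itineraries of $\ell$ moves. Each move is either a step, with weight $1$, or a pause at a site $m$, with weight $V(m)$. The number of steps is even, which gives (1). In (2), steps and pauses must alternate, and the corresponding terms add up to $2\sum_{x,y}a_{xy}V_xV_y$. In (3) there are four pauses and four steps. A closed walk of four steps that visits four distinct points goes around a unit square. All coefficients are positive, so nothing cancels. \qed

\begin{lemma}\label{Isometry}
Let $\psi:X\to X'$ be a bijection which maps squares to squares and satisfies $a'_{\psi(x)\psi(y)}=a_{xy}$ for $x\neq y$. Then $\psi$ is induced by an isometry of ${\bf Z}^d$.
\end{lemma}

Proof. Let $S\subset X$ and $S'\subset X'$ be the sets of classes of steps. By (A-1) or (A-2), $0\notin S$, and $e_i\pm e_j\notin S\cup\{0\}$ for $i\neq j$. Put
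$$
D_s(x)=\psi(x+s)-\psi(x),\qquad s\in S.
$$
Since $\sum_{y\neq x}a_{xy}=2d$, the map $s\mapsto D_s(x)$ is a bijection from $S$ onto $S'$ for each $x$.

Let $s,t\in S$ and $t\neq\pm s$. Then $\{x,x+s,x+t,x+s+t\}$ is a square, and its only adjacent pairs are its four sides. Hence $\psi$ maps its opposite vertices to opposite vertices of a square. This gives
\begin{equation}
D_t(x+s)=D_t(x),\qquad t\neq\pm s.
\label{Parallel}
\end{equation}
Consequently the set $\{D_s,D_{-s}\}$ is the same at $x$ and at $x+s$. If $2s=0$, this means $D_s(x+s)=D_s(x)$. If $2s\neq0$, then $a_{x,x+s}=1$. So $D_s(x)$ is the class of only one step, and
$$
D_{-s}(x+s)=-D_s(x)\neq D_s(x).
$$
Again $D_s(x+s)=D_s(x)$. Together with (\ref{Parallel}), this shows that each $D_s$ is constant.

Thus $\alpha=\psi-\psi(0)$ is a group isomorphism with $\alpha(e_j)=\pm e_{\pi(j)}$ in $X'$. The map $\pi$ is injective, since $e_i\neq\pm e_j$ in $X$ for $i\neq j$. Therefore $\alpha$ is induced by a signed permutation matrix. \qed


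\section{Complex Born approximation}

\subsection{Expansion of the band functions}
We write $V=v/\epsilon$, with $v\in{\bf C}^X$ and $\epsilon\in{\bf C}$ small, and put
$$
M_\ell(v,\epsilon)=\epsilon^\ell M_\ell(v/\epsilon)=\frac1N\big\langle{\rm Tr}\,(v+\epsilon A(k))^\ell\big\rangle.
$$
This is a homogeneous polynomial in $(v,\epsilon)$, even in $\epsilon$. For $y\neq z$, let $\Pi_{yz}$ be the hyperplane $v_y=v_z$. Let $\Omega$ be the complement of these hyperplanes, and $\mathcal R$ the ring of rational functions of $v$ without poles in $\Omega$. We put $\partial_y=\partial/\partial v_y$. When a point $x\in X$ is fixed, we write
$$
Y_y=\frac1{v_x-v_y}\quad(y\neq x),\qquad \mathcal R_x={\bf C}[\,Y_y\,;\,y\neq x\,]\subset\mathcal R.
$$
The $Y_y$ are algebraically independent. An element of $\mathcal R_x$ has no pole along $\Pi_{yz}$ if $x\neq y,z$.

For $v\in\Omega$ and small $\epsilon$, the matrix $v+\epsilon A(k)$ has exactly one eigenvalue $\lambda_x(k)$ near $v_x$. It is holomorphic in $(v,\epsilon,k)$ near $\Omega\times\{0\}\times{\bf T}^d$. Its mean and variance are
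$$
\mu_x(v,\epsilon)=\langle\lambda_x\rangle,\qquad \kappa_x(v,\epsilon)=\langle\lambda_x^2\rangle-\langle\lambda_x\rangle^2.
$$

A {\it geodesic} is a walk $\omega=(\omega_0,\dots,\omega_q)$ with $\omega_q-\omega_0\in\Gamma\setminus\{0\}$. By the minimality of $q$, no two of its steps are opposite, and the classes of $\omega_0,\dots,\omega_{q-1}$ are distinct. For $\gamma\in\Gamma$ with $|\gamma|=q$, we put
\begin{equation}
C_{x,\gamma}=\sum_\omega Y_{\omega_1}\cdots Y_{\omega_{q-1}},
\label{DefC}
\end{equation}
where $\omega$ runs over the geodesics from a fixed representative $n$ of $x$ to $n+\gamma$. Reversing the walks, we see that $C_{x,-\gamma}=C_{x,\gamma}$. We also put
\begin{equation}
m_x=\sum_{y\neq x}\frac{a_{xy}}{v_x-v_y},\qquad P_x=\sum_{\gamma\in\Gamma,\ |\gamma|=q}C_{x,\gamma}^2\neq0.
\label{DefP}
\end{equation}

\begin{lemma}\label{Born}
(1) We have
$$
\lambda_x(k)=v_x+\sum_{r\geq1}\sum_{\gamma\in\Gamma}\epsilon^rc_{r,\gamma}\,e^{ik\cdot\gamma},\qquad c_{r,\gamma}\in\mathcal R_x,
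$$
where $c_{r,\gamma}=0$ unless $r-|\gamma|$ is even and non-negative. Moreover $c_{2,0}=m_x$, and $c_{q,\gamma}=C_{x,\gamma}$ when $|\gamma|=q$.\\
\noindent
(2) The Taylor coefficients in $\epsilon$ of $\mu_x-v_x$ and $\kappa_x$ belong to $\mathcal R_x$, and for some $Q_x\in\mathcal R_x$,
$$
\mu_x=v_x+\epsilon^2m_x+O(\epsilon^4),\qquad \kappa_x=\epsilon^{2q}\big(P_x+\epsilon^2Q_x+O(\epsilon^4)\big).
$$
\end{lemma}

Proof. Fix a representative $\omega_0$ of $x$. Call a walk $(\omega_0,\dots,\omega_r)$, $r\geq1$, an {\it excursion} if $\omega_r$ lies in the class $x$ and $\omega_1,\dots,\omega_{r-1}$ do not. Take the Schur complement at the $x$-th diagonal entry of $\lambda_x-v-\epsilon A(k)$, and expand the inverse of the remaining block in its Born series. This gives
$$
\lambda_x-v_x=\sum_{{\rm excursions}}\epsilon^re^{ik\cdot(\omega_r-\omega_0)}\prod_{i=1}^{r-1}\frac1{\lambda_x-v_{\omega_i}}.
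$$
We insert $(\lambda_x-v_y)^{-1}=\sum_{p\geq0}(v_x-\lambda_x)^pY_y^{p+1}$ and iterate. Each resulting term comes from finitely many excursions. It is a multiple of a monomial in the $Y_y$ times $\epsilon^re^{ik\cdot\gamma}$, where $r$ is their total length and $\gamma$ their total displacement. Hence $r-|\gamma|$ is even and non-negative.

If $r=|\gamma|=q$, one of the excursions has nonzero displacement, and so has length at least $q$. It is then the only one, and it is a geodesic. A term with several excursions has $r\geq3$, because one of them must have an interior point. So $c_{2,0}$ comes from single closed excursions of two steps, and equals $m_x$. This proves (1).

Put $c_\gamma=\sum_r\epsilon^rc_{r,\gamma}$. Then $\mu_x=v_x+c_0$ and $\kappa_x=\sum_{\gamma\neq0}c_\gamma c_{-\gamma}$, which gives (2). \qed

\subsection{Isospectral branches}
For a bijection $\varphi:X'\to X$, consider the following equations for $u\in{\bf C}^X$:
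\begin{equation}
M'_\ell(u\circ\varphi,\epsilon)=M_\ell(v,\epsilon).
\label{Iso}
\end{equation}

\begin{lemma}\label{Branch}
(1) The equations (\ref{Iso}) with $1\leq\ell\leq N$ have a unique holomorphic solution $u^\varphi(v,\epsilon)$ near $\Omega\times\{0\}$ with $u^\varphi(v,0)=v$. It has the form
$$
u^\varphi=v+\sum_{r\geq2}\epsilon^ru^{(r)}(v),\qquad \sum_xu^{(r)}_x=0,
$$
where $u^{(r)}_x\in\mathcal R$ is homogeneous of degree $1-r$.\\
\noindent
(2) For $(v,\epsilon)$ near $\Omega\times\{0\}$, every $w\in{\bf C}^{X'}$ with $M'_\ell(w,\epsilon)=M_\ell(v,\epsilon)$, $1\leq\ell\leq N$, equals $u^\varphi(v,\epsilon)\circ\varphi$ for some $\varphi$.
\end{lemma}

Proof. At $\epsilon=0$ the equations read $\sum_xu_x^\ell=\sum_xv_x^\ell$. Their Jacobian at $u=v$ is a nonzero constant times the Vandermonde determinant, which is invertible in $\mathcal R$. The implicit function theorem gives $u^\varphi$, with Taylor coefficients in $\mathcal R$. Since the equations are homogeneous and even in $\epsilon$, so is the solution. The equation with $\ell=1$ gives $\sum_xu^{(r)}_x=0$.

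The top degree parts of the equations for $w$ are multiples of the first $N$ power sums, which vanish together only at $0$. By B{\'e}zout's theorem, there are at most $N!$ solutions. The $N!$ solutions $u^\varphi\circ\varphi$ are distinct for small $\epsilon$, which proves (2). \qed

\medskip
We call $\varphi$ {\it admissible} if $u^\varphi$ satisfies (\ref{Iso}) for all $\ell$, identically in $(v,\epsilon)$. Let $\mu'_x(u,\epsilon)$ and $\kappa'_x(u,\epsilon)$ be the mean and variance of the eigenvalue of $u\circ\varphi+\epsilon A'(k)$ near $u_x$. They are indexed by $x\in X$. By Lemma \ref{Born} for $\Gamma'$, the Taylor coefficients of $\mu'_x(v,\epsilon)-v_x$ and $\kappa'_x(v,\epsilon)$ also belong to $\mathcal R_x$.

\begin{lemma}\label{Match}
If $\varphi$ is admissible, then for all $x\in X$,
$$
\mu_x(v,\epsilon)=\mu'_x(u^\varphi,\epsilon),\qquad \kappa_x(v,\epsilon)=\kappa'_x(u^\varphi,\epsilon).
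$$
\end{lemma}

Proof. Fix $v\in\Omega$ and small disjoint closed discs centered at the points $v_x$. For small $\epsilon$, the function
$$
G(\zeta)=\big\langle{\rm Tr}\,(\zeta-v-\epsilon A(k))^{-1}\big\rangle
$$
is holomorphic outside the discs. So is the analogous function for $u^\varphi\circ\varphi+\epsilon A'(k)$. Both have the expansion $N\sum_\ell M_\ell(v,\epsilon)\zeta^{-\ell-1}$ at infinity, and hence they coincide. The integral of $\zeta^pG(\zeta)/2\pi i$ around the $x$-th disc is $\langle\lambda_x^p\rangle$. We take $p=1,2$. \qed


\section{Shortest cycles}

The next lemma says that any two sites are distinguished by the band of some third site. It is here that we need $d\geq2$.

\begin{lemma}\label{Separate}
Suppose that $\Gamma$ is not the lattice $2{\bf Z}\oplus2{\bf Z}\subset{\bf Z}^2$. For any distinct $y,z\in X$, one of the following holds.\\
\noindent
(a) For some $x\neq y,z$, the function $(\partial_y-\partial_z)P_x$ does not vanish identically on $\Pi_{yz}$.\\
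\noindent
(b) There are distinct $x,t\in X\setminus\{y,z\}$ such that $a_{ty}\neq a_{tz}$, and $P_x$ depends on $v_t$ but on neither $v_y$ nor $v_z$.
\end{lemma}

Proof. Note that (a) holds whenever some $P_x$, $x\neq y,z$, depends on $v_y$ but not on $v_z$. Put $h=z-y$, and let $L_j(x)=x+{\bf Z}e_j\subset X$.

\medskip
{\it The case} (A-1). Let $J=\{j\,;\,q_j=q\}$. The shortest vectors of $\Gamma$ are $\pm qe_j$, $j\in J$, so that
$$
P_x=2\sum_{j\in J}\ \prod_{w\in L_j(x)\setminus\{x\}}Y_w^2.
$$
Fix $j\in J$, and let $B\subset X$ be the subgroup generated by the $e_i$, $i\in J$. Then $P_x$ depends only on the variables indexed by $x+B$.

If $h\notin B$, then (a) holds with $x=y+e_j$.

If $h\in B$ and there is an index $i\notin J$, take $t=y+e_i$ and $x=t+e_j$. The coset $x+B$ contains neither $y$ nor $z$. Moreover $a_{ty}>0$, while $a_{tz}=0$ because $t$ and $z$ differ in at least two coordinates. Thus (b) holds.

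There remains the case $J=\{1,\dots,d\}$. For (a), it is enough to find $x$ which differs from $y$ in exactly one coordinate and from $z$ in at least two. If $y_i=z_i$ for some $i$, take $x=y+e_i$. Otherwise, take $x=y+e_1$ when $d\geq3$. When $d=2$ we have $q\geq3$, and we replace $y_1$ by a value different from $y_1$ and $z_1$.

\medskip
{\it The case} (A-2). A {\it short cycle} is the set $K\subset X$ of the $q$ classes visited by a geodesic. Translating a geodesic, or permuting its steps, gives another geodesic. Two distinct points of $K$ differ by $\pm b$, where $b$ is the sum of at most $q/2$ cyclically consecutive steps of $K$. Since $q/2+2<q$, the vector $b$ can be congruent modulo $\Gamma$ to a vector of length at most $2$ only by being equal to it. The steps of $K$ lie in one closed orthant, and we conclude:
\begin{enumerate}
\item[(i)] two points of $K$ are adjacent only if they are consecutive in $K$;
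\item[(ii)] if $s\neq s'$ are steps of $K$, no two points of $K$ differ by $s'-s$.
\end{enumerate}

Suppose first that $K+h\neq K$ for some short cycle $K$. Take $c\in K$ with $c+h\notin K$, and let $s,s'$ be the steps entering and leaving $c$. We may assume that $h\neq s'-s$ in $X$. Indeed, if $h=s'-s$, we pass to the next point $c+s'$, with outgoing step $s''$. By (ii), $c+s'+h\notin K$. Also $h\neq s''-s'$, since otherwise $s+s''-2s'$ would be a nonzero vector of $\Gamma$ of length at most $4$.

After translating $K$, we have $c=y$ and $z\notin K$. The set $(K\setminus\{y\})\cup\{z\}$ is not a short cycle. If it were, then by (i) both $y-s$ and $y+s'$ would be adjacent to $z$. As $q\geq5$, the cycle $y-s,\,y,\,y+s',\,z$ would lift to a unit square in ${\bf Z}^d$, giving $h=s'-s$.

Take $x\in K\setminus\{y\}$, and evaluate polynomials in $Y$ at the point where $Y_w=1$ for $w\in K\cup\{z\}$, $w\neq x$, and $Y_w=0$ for the other $w$. By the preceding paragraph, a geodesic contained in $K\cup\{z\}$ that visits $z$ also visits $y$. Hence, by (\ref{DefC}), the value of
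$$
\Big(\frac{\partial}{\partial Y_y}-\frac{\partial}{\partial Y_z}\Big)C_{x,\gamma}
$$
is the number of geodesics in (\ref{DefC}) whose short cycle is $K$. It is non-negative for all $\gamma$. For some $\gamma$ it is positive, and then so is $C_{x,\gamma}$. Therefore $(\partial/\partial Y_y-\partial/\partial Y_z)P_x$ is positive at a point with $Y_y=Y_z$. Since $\partial_w=Y_w^2\,\partial/\partial Y_w$ on $\mathcal R_x$ for $w\neq x$, we obtain (a).

Suppose next that $K+h=K$ for all short cycles. If some $K$ had two different consecutive steps, exchanging them would give a short cycle $K'$ for which, by (ii), $K\setminus K'$ is a single point. A single point cannot be invariant under $h$. So all shortest vectors of $\Gamma$ lie on the coordinate axes.

If $qe_j\in\Gamma$, then $h=be_j$ in $X$ for an integer $b$ with $0<|b|\leq q/2$. Two different indices $j$ would therefore produce a vector of $\Gamma$ off the axes of length at most $q$. Hence $j$ is unique, and $P_x$ depends exactly on the variables indexed by $L_j(x)$. Take $i\neq j$, $t=y+e_i$ and $x=t+e_j$. The vectors $e_i+b'e_j$ with $|b'|\leq q/2$, and $e_i-be_j\pm e_l$, are nonzero and shorter than $q$. Thus $y,z\notin L_j(x)$ and $a_{tz}=0$, while $a_{ty}=1$. This proves (b). \qed


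\section{Inverse problem}

We say that an element of $\mathcal R$ is {\it regular on} $\Pi_{yz}$ if it has no pole along this hyperplane. All power series below are in $\epsilon$, with coefficients in $\mathcal R$.

\begin{lemma}\label{Poles}
Let $u=v+\epsilon^r\delta(v)+O(\epsilon^{r+1})$, $r\geq1$. Let $I=\sum\epsilon^nI_n$ and $I'=\sum\epsilon^nI'_n$ have coefficients regular on $\Pi_{yz}$, and suppose that $I(v,\epsilon)=I'(u,\epsilon)$. If $I_p$ is the first nonzero coefficient of $I$, then $\sum_x\delta_x\,\partial_xI_p$ is regular on $\Pi_{yz}$.
\end{lemma}

Proof. Substituting $u$ for $v$ does not change the first nonzero term of a series. So $I'$ also begins with $\epsilon^pI_p$. Comparing the coefficients of $\epsilon^{p+r}$, we get $\sum_x\delta_x\,\partial_xI_p=I_{p+r}-I'_{p+r}$. \qed

\begin{prop}\label{Linear}
If $\varphi$ is admissible, then $u^\varphi(v,\epsilon)=v$, and $\varphi$ is induced by an isometry.
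\end{prop}

Proof. It suffices to prove the first assertion. Indeed, it implies that $M'_\ell(v\circ\varphi)=M_\ell(v)$ identically, and Lemmas \ref{Trace} and \ref{Isometry} then apply to $\psi=\varphi^{-1}$. By Lemma \ref{Match}, $\kappa_x$ and $\kappa'_x$ have the same leading term. In particular $q'=q$.

We first dispose of the lattice $\Gamma=2{\bf Z}\oplus2{\bf Z}$. Here $P_x=2Y_{x+e_1}^2+2Y_{x+e_2}^2$, whose coefficients add up to $4$. A pair $\pm2e_j\in\Gamma'$ contributes $2$ to the corresponding sum for $\Gamma'$, and a pair of vectors of length $2$ off the axes contributes $8$. Hence $2e_1,2e_2\in\Gamma'$, so that $\Gamma'=\Gamma$. The equality of the leading terms now says that $\varphi$ is an automorphism of the $4$-cycle $X$. All eight automorphisms are induced by isometries. Thus $u=v$ solves (\ref{Iso}), and $u^\varphi=v$ by uniqueness.

For the other lattices, suppose that
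$$
u^\varphi=v+\epsilon^r\delta(v)+O(\epsilon^{r+1}),\qquad \delta\neq0,\quad r\geq2.
$$
By Lemma \ref{Branch}, the $\delta_x\in\mathcal R$ are homogeneous of negative degree, and their sum is zero. We shall show that they are regular on every $\Pi_{yz}$. They are then polynomials, hence zero, which is a contradiction.

Fix $y\neq z$. For $x\neq y,z$, Lemma \ref{Poles} applies to $I=\mu_x$, $I'=\mu'_x$ by Lemmas \ref{Born} and \ref{Match}. It shows that $\delta_x$ is regular on $\Pi_{yz}$. Therefore so is $\delta_y+\delta_z$. For any pair $I,I'$ as in Lemma \ref{Poles}, it follows that
$$
\delta_y\,(\partial_y-\partial_z)I_p
$$
is regular on $\Pi_{yz}$. It remains to find a pair for which $(\partial_y-\partial_z)I_p$ does not vanish identically on $\Pi_{yz}$.

In case (a) of Lemma \ref{Separate}, we take $I=\kappa_x$ and $I'=\kappa'_x$.

In case (b), we substitute the means into the rational function $P_x(v)$, and put
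$$
I=\epsilon^{-2q}\kappa_x-P_x(\mu),\qquad I'=\epsilon^{-2q}\kappa'_x-P_x(\mu').
$$
By Lemma \ref{Match}, $I(v,\epsilon)=I'(u^\varphi,\epsilon)$. Only the means with indices different from $y,z$ occur here, so all coefficients are regular on $\Pi_{yz}$. By Lemma \ref{Born},
$$
I=\epsilon^2I_2+O(\epsilon^4),\qquad I_2=Q_x-\sum_{w\neq y,z}m_w\,\partial_wP_x.
$$
Since $P_x$ does not depend on $v_y$ or $v_z$, (\ref{DefP}) gives on $\Pi_{yz}$
$$
(\partial_y-\partial_z)I_2=(\partial_y-\partial_z)Q_x-\sum_{w\neq y,z}\frac{a_{wy}-a_{wz}}{(v_w-v_y)^2}\,\partial_wP_x.
$$
The term $w=t$ has a double pole along $v_t=v_y$, because $a_{ty}\neq a_{tz}$ and $\partial_tP_x$ is nonzero and independent of $v_y$. No other term has a pole there, since $P_x,Q_x\in\mathcal R_x$ and $x\neq t,y,z$. So the right-hand side is not identically zero. In particular $I_2$ is the first nonzero coefficient of $I$, and the proof is complete. \qed

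\bigskip
It remains to pass from strong potentials to generic ones.

\begin{theorem}\label{Main}
Let $d\geq2$, and let $\Gamma$ be a lattice of index $N$ satisfying (A-1) or (A-2). There are a nonzero polynomial $F$ on ${\bf C}^X$ and an integer $L$ with the following property. Let $V\in{\bf C}^X$ satisfy $F(V)\neq0$, and let $W:{\bf Z}^d\to{\bf C}$ be periodic with respect to some lattice of index at most $N$. If
$$
M_\ell(W)=M_\ell(V),\qquad 1\leq\ell\leq L,
$$
then $W=V\circ g$ for an isometry $g$ of ${\bf Z}^d$.

In particular, for real $V$ outside a closed set of measure zero in ${\bf R}^X$, and real $W$ as above, $\rho_W=\rho_V$ holds if and only if $W=V\circ g$ for an isometry $g$.
\end{theorem}

Proof. There are finitely many lattices $\Gamma'$ of index at most $N$, so we may fix the period lattice $\Gamma'$ of $W$.

Suppose that its index is less than $N$. For dimensional reasons, there is a nonzero polynomial $f$ with $f(M_1(W),\dots,M_N(W))=0$ for all $W\in{\bf C}^{X'}$. On ${\bf C}^X$, the polynomials $M_1,\dots,M_N$ are algebraically independent, because their top degree parts are. So we can take $F=f(M_1,\dots,M_N)$ and $L=N$.

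Suppose that the index is $N$. By Hilbert's basis theorem, there is an $L$ such that the equations $M'_\ell(W)=M_\ell(V)$ for $\ell\leq L$ imply those for all $\ell$. Let $Z\subset{\bf C}^X\times{\bf C}^{X'}$ be their set of solutions. Remove from $Z$ the finitely many subspaces $\{W=V\circ\varphi\}$ with $\varphi$ admissible, and let $E\subset{\bf C}^X$ be the projection of what remains. By Proposition \ref{Linear}, the conclusion of the theorem holds for $V\notin E$. By Chevalley's theorem, which says that polynomial images of constructible sets are constructible, $E$ is constructible. Hence either $E$ lies in an algebraic hypersurface, or it contains the complement of one. We exclude the second alternative by finding a nonempty open set disjoint from $E$.

Take a ball $U$ around a point of $\Omega\times\{0\}$, small enough for Lemma \ref{Branch} to hold on it. If $\varphi$ is not admissible, the two sides of (\ref{Iso}) with $u=u^\varphi$ differ for some $\ell$. Their difference has rational Taylor coefficients in $\epsilon$, not all zero, so it vanishes only on a proper analytic subset of $U$. Remove from $U$ these finitely many subsets and the hyperplane $\epsilon=0$. What remains is a nonempty open set $U_0$.

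Let $(v,\epsilon)\in U_0$ and $(v/\epsilon,W)\in Z$. By Lemma \ref{Branch} (2), $\epsilon W=u^\varphi(v,\epsilon)\circ\varphi$ for some $\varphi$, and $\varphi$ is admissible by the choice of $U_0$. By Proposition \ref{Linear}, $W=(v/\epsilon)\circ\varphi$. Thus the open set $\{v/\epsilon\,;\,(v,\epsilon)\in U_0\}$ is disjoint from $E$.

The last assertion follows because the real zeros of a nonzero polynomial form a closed null set. \qed


\section{Band edges}

For a strong potential the $N$ bands are disjoint. Their end points can then take the place of the means and variances.

\begin{theorem}\label{Edges}
Let $d\geq2$ and $\Gamma=q{\bf Z}^d$ with $q\geq5$. There is a nonzero polynomial $F_0$ with the following property. For each $v\in{\bf R}^X$ with $F_0(v)\neq0$, there is a $t_0$ such that, if $t>t_0$, $W\in{\bf R}^X$ and
$$
\sigma(\Delta+W)=\sigma(\Delta+tv),
$$
then $W=tv\circ g$ for an isometry $g$.
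\end{theorem}

Proof. We include the Vandermonde determinant in $F_0$, so that $v\in\Omega$. Put $\epsilon=1/t$. Since $\|\Delta\|=2d$, each $v_x$ is within $4d\epsilon$ of a value of $\epsilon W$. For small $\epsilon$, therefore, $\epsilon W=u\circ\varphi$, where $\varphi$ is a permutation of $X$ and $|u_x-v_x|\leq4d\epsilon$. There are finitely many choices of $\varphi$ and of the ordering of the $v_x$. We fix one of them.

By Lemma \ref{Born},
$$
\epsilon^{-q}\big(\lambda_x(k)-\mu_x\big)=2\sum_{j=1}^dC_{x,qe_j}\cos qk_j+O(\epsilon)\qquad{\rm in}\ C^2({\bf T}^d).
$$
The numbers $C_{x,qe_j}$ are nonzero, and their signs depend only on the ordering. Modulo $(2\pi/q){\bf Z}^d$, the sum has a unique maximum point $k^+$ and a unique minimum point $k^-$. Both are non-degenerate and belong to $(\pi/q){\bf Z}^d$. Since $A(-k)$ is the transpose of $A(k)$, the function $\lambda_x$ is even. It is also $(2\pi/q){\bf Z}^d$-periodic. Hence $k^\pm$ are critical points of $\lambda_x$, and for small $\epsilon$ they are its maximum and minimum points.

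The edges $\lambda_x^\pm=\lambda_x(k^\pm)$ of the $x$-th band are therefore power series, and $\lambda_x^\pm-v_x$ has coefficients in $\mathcal R_x$. They satisfy
$$
\lambda_x^\pm=v_x+\epsilon^2m_x+O(\epsilon^3),\qquad \lambda_x^+-\lambda_x^-=4\epsilon^q\sum_{j=1}^d\pm C_{x,qe_j}+O(\epsilon^{q+1}).
$$
Define $\lambda_x'^{\,\pm}(u,\epsilon)$ in the same way for the potential $u\circ\varphi$. The equality of the spectra means that
\begin{equation}
\lambda_x'^{\,\pm}(u,\epsilon)=\lambda_x^\pm(v,\epsilon),\qquad x\in X.
\label{EdgeEq}
\end{equation}
By the implicit function theorem, the equations with the sign $+$ determine $u=v+\sum_{r\geq2}\epsilon^ru^{(r)}(v)$, with $u^{(r)}_x\in\mathcal R$ homogeneous of degree $1-r$. Insert this series into the equations with the sign $-$. If one of them is not an identity, we include in $F_0$ the numerator of the first nonzero coefficient of the difference of its two sides. Then (\ref{EdgeEq}) fails for small $\epsilon>0$.

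So we may assume that (\ref{EdgeEq}) holds identically. Suppose that $u\neq v$, and let $\delta$ be the first nonzero $u^{(r)}$. Fix $y\neq z$. Lemma \ref{Poles} with $I=\lambda_x^+$ shows that $\delta_x$ is regular on $\Pi_{yz}$ for $x\neq y,z$. As in the proof of Lemma \ref{Separate}, choose $x$ which differs from $y$ in exactly one coordinate and from $z$ in at least two. The leading coefficient of $I=\lambda_x^+-\lambda_x^-$ depends on $v_y$ but not on $v_z$. By Lemma \ref{Poles}, $\delta_y$ is regular on $\Pi_{yz}$, and by symmetry so is $\delta_z$. Hence $\delta$ is a polynomial of negative degree, which is a contradiction.

Thus $u=v$. Comparing the coefficients of $\epsilon^2$ in (\ref{EdgeEq}), we see that $\varphi$ preserves the numbers $a_{xy}$. Since $q\geq5$, the squares are exactly the $4$-cycles of $X$, so $\varphi$ preserves them too. The theorem now follows from Lemma \ref{Isometry}. \qed

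\bigskip
\noindent
{\bf Remark 6.2} Neither the assumption $d\geq2$ nor the exceptional set can be removed from Theorem \ref{Main}. For $d=1$ and period $q\geq4$, we have
$$
\det(\lambda-A(k)-V)=D_V(\lambda)-2\cos qk,
$$
where $D_V$ is a monic polynomial of degree $q$. By Newton's identities, $M_1,\dots,M_q$ determine $D_V$, and hence all the moments. So every $\varphi$ is admissible. Lemma \ref{Branch} then gives $q!$ real potentials with the same density of states as a given strong real potential with distinct values. Only $2q$ of them are its images under isometries. Regarded as functions of $n_1$ on ${\bf Z}^d$, they give exceptions for every rectangular lattice with $q_1=q$.

\bigskip
\noindent
{\bf Remark 6.3} We have not treated non-rectangular lattices that contain a nonzero vector of length at most $4$, nor competitors $W$ with more than $N$ sites per cell. We also do not know whether, for $d\geq3$, the restriction of $\rho_V$ to a small interval of the spectrum determines a generic $V$.


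\begin{thebibliography}{99}

\bibitem{BFL26}
T. Brysiewicz, M. Faust and W. Liu, \textit{A counterexample to Fermi isospectral rigidity for two dimensional discrete periodic Schr{\"o}dinger operators}, arXiv:2603.11183 (2026).

\bibitem{CFK26}
J. Cobb, M. Faust and A. Kretschmer, \textit{Inverse eigenvalue problems, Floquet isospectrality and the Hilbert--Chow morphism}, arXiv:2601.09604 (2026).

\bibitem{ERT84}
G. Eskin, J. Ralston and E. Trubowitz, \textit{On isospectral periodic potentials in ${\bf R}^n$}, Comm. Pure Appl. Math. \textbf{37} (1984), 647-676.

\bibitem{FK25}
M. Faust and I. Kachkovskiy, \textit{Absence of flat bands for discrete periodic graph operators with generic potentials}, preprint (2025).

\bibitem{Fr77}
S. Friedland, \textit{Inverse eigenvalue problems}, Linear Algebra Appl. \textbf{17} (1977), 15-51.

\bibitem{GKT93}
D. Gieseker, H. Kn{\"o}rrer and E. Trubowitz, \textit{The Geometry of Algebraic Fermi Curves}, Perspectives in Mathematics \textbf{14}, Academic Press, Boston (1993).

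\bibitem{IK12}
H. Isozaki and E. Korotyaev, \textit{Inverse problems, trace formulae for discrete Schr{\"o}dinger operators}, Ann. Henri Poincar{\'e} \textbf{13} (2012), 751-788; arXiv:1103.2193.

\bibitem{Ka88}
T. Kappeler, \textit{On isospectral periodic potentials on a discrete lattice. I}, Duke Math. J. \textbf{57} (1988), 135-150; \textit{II}, Adv. in Appl. Math. \textbf{9} (1988), 428-438.

\bibitem{Ka89}
T. Kappeler, \textit{Isospectral potentials on a discrete lattice. III}, Trans. Amer. Math. Soc. \textbf{314} (1989), 815-824.

\bibitem{KS22}
E. Korotyaev and N. Saburova, \textit{Trace formulas for Schr{\"o}dinger operators on periodic graphs}, J. Math. Anal. Appl. \textbf{508} (2022), 125888.

\bibitem{Ku16}
P. Kuchment, \textit{An overview of periodic elliptic operators}, Bull. Amer. Math. Soc. \textbf{53} (2016), 343-414.

\bibitem{Li22}
W. Liu, \textit{Topics on Fermi varieties of discrete periodic Schr{\"o}dinger operators}, J. Math. Phys. \textbf{63} (2022), 023503; arXiv:2111.01062.

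\bibitem{Li24}
W. Liu, \textit{Fermi isospectrality for discrete periodic Schr{\"o}dinger operators}, Comm. Pure Appl. Math. \textbf{77} (2024), 1126-1146.

\bibitem{Pe90}
C. Peters, \textit{Algebraic Fermi curves (after Gieseker, Trubowitz and Kn{\"o}rrer)}, S{\'e}minaire Bourbaki, Exp. 723, Ast{\'e}risque \textbf{189-190} (1990), 239-258.

\end{thebibliography}
\end{document}
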